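\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of convergence]{Computing the invariant circle and its
stable manifolds for a 2-D map: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a-posteriori theorem of Yao and de la Llave on
invariant circles of 2-dimensional maps and their stable foliations, including
the superexponential convergence of their quasi-Newton iteration.

We measure the error in a $C^r$ norm that carries a length scale, and we shrink
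the scale at each step. In these norms every cohomological equation of the
algorithm is a contraction, and convergence reduces to one scalar recursion. We
need no abstract implicit function theorem, no tame estimates and no estimates
on iterates of the internal dynamics.

We also bound the distance to the solution by the initial error in the same
norm, with a uniform constant. The original bound, which gains two derivatives,
follows with a constant depending on the initial guess. An example shows that
this dependence cannot be removed.
\end{abstract}

\maketitle

\noindent\textbf{keywords:} invariant circles, isochrons, parameterization
method, a-posteriori theorems.

\section{Introduction}

An orbit near a normally attracting invariant circle follows an orbit on the
circle. The points that follow the same orbit, at the normal rate, lie on a
curve called a stable manifold or isochron. For an analytic map these curves are
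analytic, while the circle may have only finitely many derivatives.

Yao and de la Llave \cite{YL} designed a quasi-Newton algorithm that computes
the circle and the curves together, whether or not the motion on the circle is
phase-locked. It is implemented in \cite{YLnum}. Their main result
\cite[Theorem 4]{YL} says that the algorithm, alternated with smoothing and
started from a good enough approximate solution, converges superexponentially to
a nearby true solution. In this paper we give a simpler proof of that result,
for the same iteration and in the same spaces.

\subsection{Description of the Method}

The proof in \cite{YL} has three layers. First, it estimates the H\"older norms
of all iterates of the internal dynamics $a$, and of products along its orbits,
in order to sum the series that solve the cohomological equations. Second, it
proves an abstract Nash--Moser theorem by a coupled induction on low,
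intermediate and high norms. Third, it verifies the five hypotheses of that
theorem.

We replace these layers by a choice of norm. For integer $r$ it is
\[
 |\phi|=\sum_{i=0}^{r}\frac{h^i}{i!}\,\|D^i\phi\|_{C^0},
\]
and for every scale $h$ it satisfies
\[
 |\phi\psi|\le|\phi|\,|\psi|,\qquad |\phi\circ a|\le|Da|^r\,|\phi| .
\]
If a function varies slowly at scale $h$, its norm is almost its supremum. Hence
the rate conditions of \cite{YL} say that the cohomological equations are
contractions. The high derivatives of the iterates may grow, but we shrink $h$
fast enough that the iterates always vary slowly. All constants then stay fixed,
and the errors obey
\[
 E_{n+1}\le C\big(E_n/h_n+(h_{n+1}/h_n)^{r}\big)E_n .
\]

\subsection{Some Remarks on Comparison with Other Results}

The equation, the spaces and the algorithm are those of \cite{YL}, which builds
on \cite{HL,CFL}. Alternating corrections with smoothing goes back to
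\cite{Nash,Schwartz,Moser}. We keep the smoothing because the theorem is a
statement about the smoothed iteration. Our scale $h$ plays the role of the
width of the complex strip in analytic KAM schemes \cite{Moser,Zehnder}.

The ingredients of the norm are classical. For $h=1$ it is the usual algebra
norm on differentiable functions, see \cite{DD}. Passing to a small scale, so
that the lower order terms of the chain rule become negligible, is a standard
device for invariant manifolds and linearization, see \cite{CFL,BR}. Here the
device is applied again at every Newton step.

\begin{remark}
Existence of the circle and of the foliation can also be approached by
contraction arguments \cite{Fen72,Fen74}, which have a-posteriori versions
\cite{BLZ,YGL}. Those arguments concern other iterations, and do not give the
convergence of this one. We use none of them, and no lemma of \cite{YL}. The
only result we quote is the existence of smoothing operators, \eqref{smooth}.
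\end{remark}

\subsection{Organization of the Paper}

Sections \ref{sec:setup} and \ref{sec:alg} recall the equation and the
algorithm. Section \ref{sec:spaces} introduces the norms. Section
\ref{sec:result} states the theorem and compares it with the original
formulation. Section \ref{sec:proof} contains the proof.

\section{Setup of the Problem}\label{sec:setup}

Let $\T=\R/\mathbb Z$ and let $f$ be a real analytic diffeomorphism of
$\T\times\R$. The unknown is a triple $u=(W,a,\lambda)$, where $W(\theta,s)$
takes values in $\T\times\R$, $a$ is a diffeomorphism of $\T$, and
$\lambda:\T\to\R$. The invariance equation is
\begin{equation}\label{inv}
 \F[u]:=f\circ W-W\circ A=0,\qquad A(\theta,s):=(a(\theta),\lambda(\theta)s).
\end{equation}
For a solution, $W(\cdot,0)$ parameterizes the circle and $W(\theta,\cdot)$
parameterizes the stable manifold of $W(\theta,0)$.

We work with lifts of $f$, $W$ and $a$, chosen so that the initial error is
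periodic in $\theta$. The functions $Df$, $DW$, $Da$, all corrections and all
later errors are then periodic. The circle may be contractible or not.

\section{The Algorithm}\label{sec:alg}

\subsection{The quasi-Newton Method}

For an increment $v=(v_W,v_a,v_\lambda)$ put $v_A=(v_a,v_\lambda s)$. At each
point $(\theta,s)$, the derivative of $\F[u+\tau v]$ at $\tau=0$ is
\begin{equation}\label{L}
 L_uv=(Df\circ W)\,v_W-v_W\circ A-(DW\circ A)\,v_A .
\end{equation}
The error $e=\F[u]$ satisfies
\begin{equation}\label{De}
 De=(Df\circ W)\,DW-(DW\circ A)\,DA .
\end{equation}
The correction $\Delta[u]=(\Delta_W,\Delta_a,\Delta_\lambda)$ is defined by
$\Delta_W=DW\,\Gamma$ and
\begin{equation}\label{reduced}
 DA\,\Gamma-\Gamma\circ A-\Delta_A=\tilde e:=-(DW\circ A)^{-1}e .
\end{equation}
Substituting \eqref{De} and \eqref{reduced} in \eqref{L} gives the exact
identity
\begin{equation}\label{identity}
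 e+L_u\Delta[u]=De\,\Gamma .
\end{equation}

\subsection{The Cohomological Equations}

Write $\phi=\sum_{j\ge0}\phi^{(j)}(\theta)s^j$ for Taylor expansions, and put
$G=\tilde e_2-s\,D\lambda\,\Gamma_1$. With the normalization
$\Gamma_1^{(0)}=\Gamma_2^{(1)}=0$ of \cite{YL}, equation \eqref{reduced} is
equivalent to $\Delta_a=-\tilde e_1^{(0)}$, $\Delta_\lambda=-G^{(1)}$ and
\begin{equation}\label{coho}
\begin{aligned}
 \Gamma_1^{(j)}&=\big(\lambda^j\,\Gamma_1^{(j)}\circ a+\tilde e_1^{(j)}\big)/Da
   &&(j\ge1),\\
 \Gamma_2^{(0)}&=\big(\lambda\,\Gamma_2^{(0)}-G^{(0)}\big)\circ a^{-1},\\
 \Gamma_2^{(j)}&=\lambda^{j-1}\,\Gamma_2^{(j)}\circ a+G^{(j)}/\lambda
   &&(j\ge2).
\end{aligned}
\end{equation}
Given smoothing operators $S_t$ in the variable $\theta$, the iteration is
\begin{equation}\label{iteration}
 u_{n+1}=u_n+S_{t_n}\Delta[u_n].
\end{equation}

\section{Scale of Banach Spaces}\label{sec:spaces}

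Throughout, $m\ge2$ is a real number, $k=m+1$ and $\alpha=m-\lfloor m\rfloor$.

\subsection{The Spaces and the Smoothing Operators}

For $0<\beta<1$ let $H_\beta$ be the $\beta$-H\"older seminorm on $\T$, and set
$H_0=0$. For $r=\ell+\beta$ with $\ell=\lfloor r\rfloor$, and $d>0$, put
\[
 \|\phi\|_r=\max\Big(\max_{i\le\ell}\|D^i\phi\|_{C^0},\,H_\beta(D^\ell\phi)\Big),
 \qquad
 \|\phi\|_{r,d}=\sum_{j\ge0}\|\phi^{(j)}\|_r\,d^j .
\]
These are the norms of $C^r(\T)$ and of the space $\X^{r,d}$ of \cite{YL}. The
norm of a vector, a matrix or a triple is the sum of the norms of its entries.

We fix any family of linear operators $S_t$, $t\ge1$, such that
\begin{equation}\label{smooth}
 \|S_t\phi\|_{r'}\le Ct^{r'-r}\|\phi\|_r,\qquad
 \|\phi-S_t\phi\|_{r}\le Ct^{r-r'}\|\phi\|_{r'}
 \qquad(0\le r\le r'\le m+2).
\end{equation}
One example is convolution with $t\chi(t\,\cdot)$, where $\chi$ is a real
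Schwartz function whose Fourier transform equals $1$ near $0$; see
\cite[Appendix]{Hor} and \cite{Zehnder}. The operators act on $\X^{r,d}$
coefficient by coefficient, with the same bounds. Writing
$\phi=S_{1/h}\phi+(\phi-S_{1/h}\phi)$ gives
\begin{equation}\label{interp}
 h^r\|\phi\|_{r,d}\le C\big(h^{r_0}\|\phi\|_{r_0,d}+h^{r_1}\|\phi\|_{r_1,d}\big)
\end{equation}
for $0\le r_0\le r\le r_1\le m+2$ and $0<h\le1$.

\subsection{Norms with a Length Scale}

\begin{definition}
For $r\in\{\alpha,\alpha+1,\dots,k\}$ and $0<h\le1$, put
$\langle\phi\rangle=\|\phi\|_0+h^\alpha H_\alpha(\phi)$ and
\[
 |\phi|_{r,h}=\sum_{i=0}^{\lfloor r\rfloor}\frac{h^i}{i!}\langle D^i\phi\rangle,
 \qquad
 |\phi|_{r,h,d}=\sum_{j\ge0}|\phi^{(j)}|_{r,h}\,d^j .
\]
We also set $|\phi|_{\alpha-1,h}=\|\phi\|_0$. Single bars around a function
always denote one of these norms.
\end{definition}

These norms are nondecreasing in $r$, $h$ and $d$. Since
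$j(d')^{j-1}(d-d')\le d^j$ for $0<d'<d$, we have the Cauchy estimate
\begin{equation}\label{cauchy}
 |\partial_s\phi|_{r,h,d'}\le(d-d')^{-1}|\phi|_{r,h,d},
\end{equation}
and likewise for $\|\cdot\|_{r,d}$.

\begin{lemma}\label{lem:norm}
Let $|\cdot|=|\cdot|_{r,h,d}$. With $C$ independent of $h$ and $d$, the
following hold.
\begin{enumerate}
\item[(a)] $|\phi\psi|\le|\phi|\,|\psi|$.
\item[(b)] $0\le|\phi|-\|\phi\|_{0,d}\le Ch^\gamma\|\phi\|_{r,d}$, where
$\gamma=\alpha$ if $\alpha>0$ and $\gamma=1$ otherwise.
\item[(c)] $C^{-1}|\phi|\le\|\phi\|_{0,d}+h^r\|\phi\|_{r,d}\le C|\phi|$.
\item[(d)] Let $a$ be a diffeomorphism of $\T$ and $P=|Da|_{r-1,h}$. For
$\phi\in C^r(\T)$,
\[
 |\phi\circ a|-\|\phi\|_0\le P^r\big(|\phi|-\|\phi\|_0\big).
\]
In particular $|\phi\circ a|\le P^r|\phi|\le|Da|^r|\phi|$. For a function of
$(\theta,s)$ we have $|\phi\circ A|\le P^r|\phi|_{r,h,|\lambda|d}$.
\end{enumerate}
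\end{lemma}

\begin{proof}
The norm $\langle\cdot\rangle$ is submultiplicative, so (a) follows from the
Leibniz rule. Part (b) and the second inequality in (c) are read off the
definition. The first inequality in (c) is \eqref{interp}, with $r_0=0$ and
$r_1=r$, applied to each term.

For (d), note that $P\ge\|Da\|_0\ge1$, that $\|\psi\circ a\|_0=\|\psi\|_0$ and
that $H_\alpha(\psi\circ a)\le P^\alpha H_\alpha(\psi)$. This handles the term
$i=0$. With $\ell=\lfloor r\rfloor$, Fa\`a di Bruno's formula (composition of
Taylor polynomials) bounds the other terms:
\[
 \sum_{i=1}^{\ell}\frac{h^i}{i!}\langle D^i(\phi\circ a)\rangle
 \le\sum_{\nu=1}^{\ell}\frac{\langle (D^\nu\phi)\circ a\rangle}{\nu!}
   \Big(\sum_{i=1}^{\ell}\frac{h^i}{i!}\langle D^ia\rangle\Big)^{\nu}
 \le\sum_{\nu=1}^{\ell}\frac{P^\alpha\langle D^\nu\phi\rangle}{\nu!}(hP)^\nu .
\]
Since $P^{\alpha+\nu}\le P^r$, the first claim follows. For the last claim use
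(a) and $(\phi\circ A)^{(j)}=\lambda^j\,\phi^{(j)}\circ a$.
\end{proof}

\section{Statement of the Analytical Result}\label{sec:result}

Let $u_0=(W_0,a_0,\lambda_0)$ be the initial guess. Put $K=W_0(\cdot,0)$,
$p=\|Da_0\|_0$ and $q=\|1/Da_0\|_0$. The hypotheses involve numbers
$\delta_0,M,\sigma>0$ and $0<\mu<1$.
\begin{enumerate}
\item[(H1)] The functions $DW_0$, $(DW_0)^{-1}$, $Da_0$, $1/Da_0$, $\lambda_0$,
$1/\lambda_0$ and $D\lambda_0$ have norm at most $M$ in $\X^{m+1,\delta_0}$.
\item[(H2)] $\|W_0-K\|_{0,\delta_0}\le\sigma$. On the complex polydiscs of radius
$4\sigma$ centered at the points $K(\theta)$, the map $f$ is holomorphic and the
entries of $Df$ are bounded by $M$.
\item[(H3)] $\|\lambda_0\|_0\,q\,p^{m+1}\le\mu$ and
$\|\lambda_0\|_0\,q^{m+1}\le\mu$.
\end{enumerate}
Remark \ref{rem:hyp} shows that these follow from the assumptions of \cite{YL}.

\begin{theorem}\label{main}
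Let $0<\delta<\delta_0$, $\rho>0$ and $1<\kappa<2-\frac1{m+1}$. There are
$\eps_*,C>0$, depending only on these numbers, on $m,M,\sigma,\mu$ and on the
constants in \eqref{smooth}, with the following property.

Assume \textup{(H1)--(H3)} and $\eps:=\|\F[u_0]\|_{0,\delta}\le\eps_*$. The
latter holds in particular if $\|\F[u_0]\|_{m-2,\delta}\le\eps_*$. Then the
iteration \eqref{iteration} with $t_n=\eps^{-\kappa^{n+1}/(2m+2)}$ is well
defined and has a limit $u^*$ such that:
\begin{enumerate}
\item[(i)] $\F[u^*]=0$ and $\|u^*-u_0\|_{m,\delta}<\rho$;
\item[(ii)] $\|u_n-u^*\|_{m,\delta}+\|\F[u_n]\|_{m,\delta}
 \le3\,\eps^{\kappa^n/(4m+4)}$ for all $n\ge0$;
\item[(iii)] $\|u^*-u_0\|_{r,\delta}\le C\|\F[u_0]\|_{r,\delta}$ for $r=m-2$ and
for $r=m$;
\item[(iv)] $\|u^*-u_0\|_{m,\delta}\le C\|\F[u_0]\|_{m-2,\delta}^{1/2}$.
\end{enumerate}
If $\eps=0$, it is understood that $u_n=u^*=u_0$.
\end{theorem}

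\begin{remark}[The hypotheses of \cite{YL}]\label{rem:hyp}
Theorem 4 of \cite{YL} is stated for sufficiently small $\delta$, under a
hypothesis called Condition-0. This requires $u_0\in\X^{m+2,\delta}$ and
$\|\lambda_0\|_0<1$. It also imposes rate inequalities on a ball around $u_0$,
which at the center give
\[
 \|\lambda_0\|_0\,q\,p^{m+2}\le1,\qquad\|\lambda_0\|_0\,q^{m+2}\le1 .
\]
In addition, $DW_0$, $Da_0$ and $\lambda_0$ are taken to be pointwise invertible
\cite[Sections 3.1 and 3.2]{YL}; otherwise the algorithm is not defined.

Since $Da_0$ has constant sign and mean $\pm1$, either $p=q=1$ or $p,q>1$. In
both cases (H3) holds for some $\mu<1$. By \eqref{cauchy},
$DW_0\in\X^{m+1,\delta_0}$ for small $\delta_0$. As $\delta_0\to0$, both
$\|W_0-K\|_{0,\delta_0}$ and $\|DW_0-DW_0(\cdot,0)\|_{m+1,\delta_0}$ tend to $0$.
The first fact gives (H2), because $f$ is analytic. The second gives (H1), by a
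Neumann series. So Theorem \ref{main} applies for every sufficiently small
$\delta$.

The margin $\delta<\delta_0$ is there because $\Delta_W$ contains
$\partial_sW$, which need not lie in $\X^{r,\delta}$ when $W$ does. The solution
itself loses no radius; see Remark \ref{rem:radius}.
\end{remark}

\begin{remark}[The final estimate of \cite{YL}]\label{rem:sharp}
Theorem 4 of \cite{YL} asserts (i), superexponential convergence, and
\begin{equation}\label{printed}
 \|u^*-u_0\|_{m,\delta}\le C'\,\|\F[u_0]\|_{m-2,\delta}
\end{equation}
for a finite constant $C'$ whose dependence on the data is not specified. By
(iii), this holds with
$C'=C\|\F[u_0]\|_{m,\delta}/\|\F[u_0]\|_{m-2,\delta}$ when $\eps>0$.

With a constant depending only on bounds for the data, \eqref{printed} is false.
For integers $N\ge1$ take
\[
 f(x,y)=(x,y/2),\quad W_0=(\theta,\,s+\phi_N(\theta)),\quad
 a_0=\mathrm{id},\quad\lambda_0=\tfrac12,
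\]
where $\phi_N=N^{-m-2}\sin2\pi N\theta$. Condition-0 and (H1)--(H3) hold
uniformly in $N$. The error is $(0,-\phi_N/2)$, so
$\|\F[u_0]\|_{m-2,\delta}\asymp N^{-4}$. Any solution near $u_0$ satisfies
$W_2^*(a^*(\theta),0)=\frac12W_2^*(\theta,0)$ with $a^*$ onto, which forces
$W_2^*(\cdot,0)=0$. Hence
$\|u^*-u_0\|_{m,\delta}\ge\|\phi_N\|_m\asymp N^{-2}$. Thus (iv) is the uniform
version of \eqref{printed}, and its exponent cannot be improved.
\end{remark}

\begin{remark}[The rate]
Theorem \ref{main} allows every $\kappa\in(1,5/3)$. A remark after the theorem
in \cite{YL} says that $\kappa$ may be arbitrarily close to $2$. We do not prove
this for fixed $m$, and the estimates in the appendix of \cite{YL} do not give
it. In the notation used there, the bounds on $l_1$ and $l_3$ close the
induction only if $\mu(2-\kappa)\ge1$ and $\mu\kappa<2$, which forces
$\kappa<4/3$.
\end{remark}

\section{Proof of the Analytical Result}\label{sec:proof}

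From now on, $C$ denotes constants that depend only on the quantities listed in
Theorem \ref{main}. We put $\mu_1=(1+\mu)/2$. Two small constants $h_*$ and
$\eta$ are fixed in Lemma \ref{lem:bounds}.

\begin{definition}
Let $|\cdot|=|\cdot|_{r,h,d}$ with $h\le h_*$ and $\delta\le d\le\delta_0$. A
triple $u$ is \emph{admissible} for this norm if
\[
 |u-u_0|+|D(u-u_0)|\le\eta,\qquad D=(\partial_\theta,\partial_s).
\]
\end{definition}

The admissible triples form a convex set, which grows when $r$, $h$ or $d$
decreases.

\subsection{Estimates for One Step}

\begin{lemma}\label{lem:bounds}
There are $h_*,\eta>0$ such that, for each of these norms and each admissible
$u$, the map $a$ is a diffeomorphism,
\begin{equation}\label{rates}
 |\lambda|\,|1/Da|\,|Da|^k\le\mu_1,\qquad|\lambda|\,|D(a^{-1})|^k\le\mu_1,
\end{equation}
and the functions $(DW)^{\pm1}$, $(Da)^{\pm1}$, $D(a^{-1})$, $1/\lambda$,
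$D\lambda$, $Df\circ W$ and $D^2f\circ W$ have norm at most $C$.
\end{lemma}

\begin{proof}
Write $o(1)$ for quantities that tend to $0$ with $h_*+\eta$, uniformly in $u$
and in the norm. The functions in (H1) are bounded in $\X^{k,\delta_0}$. So is
$W_0-K$, whose norm is at most $\delta_0\|\partial_sW_0\|_{k,\delta_0}$. By
Lemma \ref{lem:norm}(b), each of these functions $\psi$ has
$|\psi|=\|\psi\|_{0,d}+o(1)$.

Passing from $u_0$ to $u$ changes $W$, $DW$, $Da$, $\lambda$ and $D\lambda$ by at
most $\eta$. By Lemma \ref{lem:norm}(a) and a Neumann series, it changes
$(DW)^{-1}$, $1/Da$ and $1/\lambda$ by $O(\eta)$. This gives the stated bounds
on $(DW)^{\pm1}$, $(Da)^{\pm1}$, $1/\lambda$ and $D\lambda$, and shows that $a$
is a diffeomorphism. It also gives $|W-K|\le2\sigma$ and
\[
 |\lambda|=\|\lambda_0\|_0+o(1),\quad|Da|=p+o(1),\quad
 |1/Da|=q+o(1),\quad\|1/Da\|_0=q+o(1).
\]

Let $b=a^{-1}$, so that $Db=(1/Da)\circ b$. Lemma \ref{lem:norm}(d) gives
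\[
 |Db|_{r',h}\le q+o(1)+|Db|_{r'-1,h}^{\,r'}\cdot o(1),
 \qquad r'=\alpha,\alpha+1,\dots,r .
\]
Starting from $\|Db\|_0=q+o(1)$, we get $|Db|\le q+o(1)$. Now \eqref{rates}
follows from (H3).

Finally, let $g$ be an entry of $Df$ or $D^2f$, and put
$g_{ij}=\partial_1^i\partial_2^jg/(i!\,j!)$. By (H2) and Cauchy's inequalities,
the derivatives of $g_{ij}$ of order at most $\lceil k\rceil$ are bounded by
$C(3\sigma)^{-i-j}$ along $K$. The chain rule and (H1) then give
$|g_{ij}\circ K|\le C(3\sigma)^{-i-j}$. Hence
\begin{equation}\label{series}
 g\circ W=\sum_{i,j\ge0}(g_{ij}\circ K)\,(W_1-K_1)^i(W_2-K_2)^j
\end{equation}
has norm at most $C\sum_{i,j}(2/3)^{i+j}$.
\end{proof}

The norms of $Da$, $1/Da$ and $D(a^{-1})$ are at least $1$. So \eqref{rates}
implies $|\lambda|\le\mu_1$, and for admissible $u$ we have
\begin{equation}\label{compA}
 |\phi\circ A|\le C|\phi|,\qquad\|\phi\circ A\|_{0,d}\le\|\phi\|_{0,\mu_1d}.
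\end{equation}

\begin{lemma}\label{lem:step}
Let $u$ and $u+v$ be admissible for $|\cdot|=|\cdot|_{r,h,d}$, and let
$e=\F[u]$. Then:
\begin{enumerate}
\item[(a)] $\Delta[u]$ is well defined, and $|\Gamma|+|\Delta[u]|\le C|e|$;
\item[(b)] $|\F[u+v]-e|\le C|v|$, and $\|L_uw\|_{0,d}\le C\|w\|_{0,d}$ for all
$w$;
\item[(c)] $\|\F[u+v]-e-L_uv\|_{0,d}\le Ch^{-1}|v|^2$, provided that $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:norm}(a),(d), the linear parts of the right hand sides of
\eqref{coho} have operator norms at most
\[
 |\lambda|^j\,|1/Da|\,|Da|^r,\qquad|\lambda|\,|D(a^{-1})|^r,\qquad
 |\lambda|^{j-1}|Da|^r .
\]
By \eqref{rates}, all of these are at most $\mu_1$. The same bound holds in the
supremum norm. So each equation has a unique continuous solution, and
\[
 |\Gamma_1^{(j)}|\le C|\tilde e_1^{(j)}|,\qquad|\Gamma_2^{(j)}|\le C|G^{(j)}|,
\]
with $C$ independent of $j$. Multiply by $d^j$ and sum. Lemma \ref{lem:bounds}
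and \eqref{compA} then bound $\tilde e$, $\Gamma_1$, $G$, $\Gamma_2$ and
$\Delta[u]$, in this order, by $C|e|$.

(b) By Lemma \ref{lem:bounds} and \eqref{compA}, the operator \eqref{L} is
bounded by $C$ both in $|\cdot|$ and in $\|\cdot\|_{0,d}$, at every admissible
triple. Now use the pointwise formula
$\F[u+v]-e=\int_0^1L_{u+\tau v}v\,d\tau$. The Taylor coefficients of the
integrand, and their $\theta$-derivatives up to order $\lfloor r\rfloor$, are
continuous in $(\tau,\theta)$. So the norm may be taken under the integral.

(c) Let $W_\tau$ and $A_\tau$ correspond to $u+\tau v$. The second derivative of
$\F[u+\tau v]$ in $\tau$ is
\[
 (D^2f\circ W_\tau)(v_W,v_W)-2(Dv_W\circ A_\tau)\,v_A
 -(D^2W_\tau\circ A_\tau)(v_A,v_A).
\]
We have $h\|\partial_\theta\phi\|_{0,d}\le|\phi|$. Together with \eqref{compA}
and \eqref{cauchy}, this gives $\|D\phi\circ A_\tau\|_{0,d}\le Ch^{-1}|\phi|$.
Apply it to $\phi=v_W$ and $\phi=DW_\tau$, and use Taylor's formula.
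\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\eps>0$. Write $e_n=\F[u_n]$, $\Delta_n=\Delta[u_n]$ and
$v_n=S_{t_n}\Delta_n$. Put
\[
 h_n=\eps^{\kappa^n/(2k)},\quad d_n=\delta+h_n,\quad
 |\cdot|_n=|\cdot|_{k,h_n,d_n},\quad|\cdot|_n'=|\cdot|_{k,h_n,d_{n+1}},\quad
 E_n=|e_n|_n .
\]
Then $t_n=1/h_{n+1}$ and $|\cdot|_{n+1}\le|\cdot|_n'\le|\cdot|_n$. For small
$\eps$ we have $h_0\le h_*$, $d_0\le\sqrt{\delta\delta_0}$ and
$h_{n+1}\le h_n/4$. We will also use that, for fixed $B,c>0$,
\begin{equation}\label{small}
 \sum_{n\ge0}B^{n+1}h_n^c\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}

\subsubsection*{The initial error}
The triple $u_0$ is admissible for $|\cdot|_{k,h_*,\delta_0}$. So \eqref{De},
Lemma \ref{lem:bounds} and \eqref{compA} give $\|De_0\|_{k,\delta_0}\le C$. Since
$\|e_0^{(0)}\|_0\le\eps\le1$, it follows that
\begin{equation}\label{high}
 \|e_0\|_{m+2,\delta_0}\le C .
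\end{equation}
By the Cauchy--Schwarz inequality,
$\|e_0\|_{0,d_0}\le(\eps\|e_0\|_{0,\delta_0})^{1/2}\le Ch_0^k$. Lemma
\ref{lem:norm}(c) then gives $E_0\le C_0h_0^k$ for a constant $C_0$.

\subsubsection*{The induction}
We claim that there is a constant $B\ge\max(1,C_0)$ such that, for small $\eps$
and all $n$,
\begin{equation}\label{claim}
 u_n\text{ is admissible for }|\cdot|_n,\qquad E_n\le B^{n+1}h_n^k .
\end{equation}
This holds for $n=0$. Suppose that it holds up to $n$. The constants $C$ in the
inductive step do not depend on $B$.

By Lemma \ref{lem:step}(a), $|\Gamma|_n+|\Delta_n|_n\le CE_n$. By
\eqref{smooth} and Lemma \ref{lem:norm}(c), the operators $S_t$ and
$\partial_\theta S_t$ have norms at most $C$ and $Ct$ for $|\cdot|_n$. Using
\eqref{cauchy} for $\partial_s$, and $k-\kappa>1$, we get
\begin{equation}\label{increment}
 |v_n|_n\le CE_n,\qquad
 |v_n|_n'+|Dv_n|_n'\le CE_n/h_{n+1}\le CB^{n+1}h_n .
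\end{equation}
Sum the second bound over the steps $0,\dots,n$ and use \eqref{small}. For small
$\eps$, independently of $n$, the triple $u_{n+1}$ is admissible for
$|\cdot|_n'$, and hence for $|\cdot|_{n+1}$.

So Lemma \ref{lem:step} applies to $u_n$ and $v_n$ in the norm $|\cdot|_n'$. Part
(b) gives $|e_{n+1}|_n'\le CE_n$, and therefore
\begin{equation}\label{top}
 \|e_{n+1}\|_{k,d_{n+1}}\le Ch_n^{-k}E_n .
\end{equation}
The Newton cancellation is needed only in the norm with no derivatives. By
\eqref{identity},
\[
 e_{n+1}=\big(\F[u_n+v_n]-e_n-L_{u_n}v_n\big)+De_n\,\Gamma
 +L_{u_n}(v_n-\Delta_n).
\]
We estimate the three terms in $\|\cdot\|_{0,d_{n+1}}$. The first is at most
$CE_n^2/h_n$, by Lemma \ref{lem:step}(c). So is the second, since
$\|De_n\|_{0,d_{n+1}}\le CE_n/h_n$. By Lemma \ref{lem:step}(b) and
\eqref{smooth}, the third is at most
$Ch_{n+1}^k\|\Delta_n\|_{k,d_n}\le C(h_{n+1}/h_n)^kE_n$. Combining these bounds
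with \eqref{top} through Lemma \ref{lem:norm}(c), we obtain
\begin{equation}\label{recursion}
 E_{n+1}\le C_1\big(E_n/h_n+(h_{n+1}/h_n)^k\big)E_n .
\end{equation}
Take $B=\max(1,C_0,2C_1)$. The ratio of the first term in the parentheses to the
second is at most $B^{n+1}h_n^{k(2-\kappa)-1}$. The exponent is positive by the
choice of $\kappa$, so \eqref{small} makes the ratio at most $1$ for small
$\eps$, independently of $n$. Then
$E_{n+1}\le2C_1B^{n+1}h_{n+1}^k\le B^{n+2}h_{n+1}^k$. This proves \eqref{claim}.

\subsubsection*{Convergence}
By Lemma \ref{lem:norm}(c) with $r=m$, and by \eqref{increment}, \eqref{claim}
and \eqref{small},
\[
 \|v_n\|_{m,\delta}+\|e_n\|_{m,\delta}\le Ch_n^{-m}E_n\le CB^{n+1}h_n
 \le h_n^{1/2}.
\]
So $u_n$ has a limit $u^*$, and $\|u_n-u^*\|_{m,\delta}\le2h_n^{1/2}$. This
proves (ii). The convergence is uniform for $|s|\le\delta$, so we may pass to the
limit pointwise in $\F[u_n]$ and get $\F[u^*]=0$. The case $n=0$ of (ii) gives
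the rest of (i).

\subsubsection*{The distance to the initial guess}
Let $r\in\{m-2,m\}$, and fix an integer $J$ with $\kappa^J\ge4k$. By (ii),
$\|u^*-u_J\|_{r,\delta}\le3\eps\le3\|e_0\|_{r,\delta}$. It remains to control the
first $J$ steps, and for these a single scale suffices.

For $n<J$, the bounds \eqref{increment}, Lemma \ref{lem:norm}(c) and
\eqref{cauchy} give
\[
 \|v_n\|_{0,\delta}+\|Dv_n\|_{0,\delta}\le CB^Jh_0,\qquad
 \|v_n\|_{m,\delta}+\|Dv_n\|_{m,\delta}\le Ch_n^{-k}E_n\le CB^J .
\]
Hence, for $n\le J$ and $h\le h_*$,
\[
 |u_n-u_0|_{m,h,\delta}+|D(u_n-u_0)|_{m,h,\delta}\le CJB^J(h_0+h^m).
\]
Fix $h$, independent of $\eps$, so that the right hand side is at most $\eta$
for all small $\eps$. Then $u_0,\dots,u_J$ are admissible for
$|\cdot|_{r,h,\delta}$. This norm is equivalent to $\|\cdot\|_{r,\delta}$, with
constants independent of $\eps$. So Lemma \ref{lem:step}(a),(b) and
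\eqref{smooth} give
\[
 \|v_n\|_{r,\delta}\le C\|e_n\|_{r,\delta},\qquad
 \|e_{n+1}\|_{r,\delta}\le C\|e_n\|_{r,\delta}\qquad(n<J).
\]
As $J$ is fixed, $\|u_J-u_0\|_{r,\delta}\le C\|e_0\|_{r,\delta}$. This proves
(iii).

Finally, apply \eqref{interp} to $e_0$ with $(r_0,r,r_1)=(m-2,m,m+2)$ and
$h^4=\min(1,\|e_0\|_{m-2,\delta})$. By \eqref{high}, this gives
$\|e_0\|_{m,\delta}\le C\|e_0\|_{m-2,\delta}^{1/2}$. So (iv) follows from (iii).
\qed

\begin{remark}[The radius of the solution]\label{rem:radius}
The invariance equation restores the margin given up in $s$. Suppose that
$u_0\in\X^{m+2,\delta_1}$ with $\delta_0\le\delta_1\le\delta/\mu_1$, that (H2)
holds at radius $\delta_1$ for both $f$ and $f^{-1}$, and that
$\|e_0\|_{m,\delta_1}$ is small. By \eqref{interp}, the last condition holds if
$e_0$ is small in $\X^{m-2,\delta_1}$ and bounded in $\X^{m+2,\delta_1}$.

Put $Y^*=W^*\circ A^*$ and $Y_0=W_0\circ A_0+e_0$, so that $W^*=f^{-1}\circ Y^*$
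and $W_0=f^{-1}\circ Y_0$. With $A_\tau=A_0+\tau(A^*-A_0)$,
\[
 Y^*-Y_0=(W^*-W_0)\circ A^*+\int_0^1(DW_0\circ A_\tau)(A^*-A_0)\,d\tau-e_0 .
\]
Let $r\in\{m-2,m\}$ and fix a small $h$, so that
$|\lambda_\tau|_{r,h}\le\mu_1$. By Lemma \ref{lem:norm}(d), composition with
$A_\tau$ is bounded from radius $\delta$ to radius $\delta_1$. So (iii) gives
$|Y^*-Y_0|_{r,h,\delta_1}\le C\|e_0\|_{r,\delta_1}$. By Lemma \ref{lem:norm}(b),
the segment from $Y_0$ to $Y^*$ lies within $2\sigma$ of $K\circ a_0$ in this
norm. The series \eqref{series}, centered at $K\circ a_0$, bounds $D(f^{-1})$
along the segment. Therefore
$\|u^*-u_0\|_{r,\delta_1}\le C\|e_0\|_{r,\delta_1}$.
\end{remark}

\end{document}
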